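\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title{Parametric Presburger Arithmetic:\\ Digits, Differences, and Quasi-polynomial Behavior}
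\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parametric Presburger family is a sequence of sets $S_t\subseteq\Z^d$ cut out by one first-order formula whose atoms are linear inequalities with coefficients in $\Z[t]$. Settling a conjecture of Woods, Bogart, Goodrick, and Woods showed that the size of $S_t$, a suitably chosen point of $S_t$, and the exponents in the generating function of $S_t$ are eventually quasi-polynomial in $t$.

We give a short, self-contained proof of the whole theorem. A product of difference operators reduces infinite families to finite ones. In base $t$, a finite family becomes an ordinary Presburger set, and the same operators then give a linear recurrence that can be solved. No quantifier elimination theorem and no result on integer points in polyhedra is assumed.
\end{abstract}

\section{Introduction}

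Many counting problems with an integer parameter have answers of the following kind. Throughout, $\N=\{0,1,2,\dots\}$.

\begin{definition}
We call $g:\N\to\Z$ an \emph{eventual quasi-polynomial} (EQP) if, for some $m\ge1$, its restriction to each residue class modulo $m$ agrees with a polynomial in $\Q[t]$ for all large $t$.
\end{definition}

\begin{example}
The function $\lfloor t^2/4\rfloor$ is an EQP: it equals $t^2/4$ for even $t$ and $(t^2-1)/4$ for odd $t$.
\end{example}

Woods \cite{Woods14} proposed that the following class of sets is a common source of such functions.

\begin{definition}
A \emph{parametric Presburger formula} is built from inequalities $\va(t)\cdot\x\le b(t)$, in which $b$ and the entries of $\va$ lie in $\Z[t]$, by Boolean connectives and quantifiers over $\Z$. The parameter $t$ is never quantified. The solution sets $S_t\subseteq\Z^d$ of such a formula, for $t\in\N$, form a \emph{parametric Presburger family}.
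\end{definition}

Bogart, Goodrick, and Woods \cite{BGW} confirmed the proposal. Our aim is a short proof of their theorem, which we state after some examples.

\subsection{Examples}

\begin{example}
Let $S_t$ consist of the integer points of a polytope $P_t$. Ehrhart \cite{Ehrhart} showed that $\abs{S_t}$ is a quasi-polynomial when $P_t$ is the $t$-th dilate of a rational polytope. Chen, Li, and Sam \cite{CLS} showed that it is an EQP whenever $P_t$ is given by inequalities with coefficients in $\Z[t]$. In that setting the vertices of the convex hull of $S_t$ also have EQP coordinates, by work of Calegari and Walker \cite{CW} and of Shen \cite{Shen18}.
\end{example}

Quantifiers enter naturally in problems about semigroups.

\begin{example}
For $t\ge 2$, let
\[S_t=\{x\in\Z:\ \exists y_1,y_2\ [\,y_1\ge0\wedge y_2\ge0\wedge x=ty_1+(t+2)y_2\,]\}.\]
The set $\N\setminus S_t$ is finite exactly when $t$ is odd. It then has $(t^2-1)/2$ elements, the largest being $t^2-2$. Moreover
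\[\sum_{x\in S_t}z^x=\frac{1-z^{L(t)}}{(1-z^t)(1-z^{t+2})},\qquad
L(t)=\begin{cases}t(t+2)&t\text{ odd},\\ t(t+2)/2&t\text{ even}.\end{cases}\]
Roune and Woods \cite{RW} and Shen \cite{Shen15} studied the largest gap of more general semigroups with polynomial generators.
\end{example}

\subsection{Statement of result}

The behavior in the last example is described by four properties of a family $S_t\subseteq\Z^d$, which we number as in \cite{Woods14,BGW}.

\begin{description}
\item[Property 1] The set $\{t: S_t\ne\emptyset\}$ is eventually periodic.
\item[Property 2] The set $\{t: S_t\text{ is finite}\}$ is eventually periodic, and on this set $\abs{S_t}$ agrees with an EQP $g:\N\to\N$.
\item[Property 3] Property 1 holds, and some $\x:\N\to\Z^d$ with EQP coordinates satisfies $\x(t)\in S_t$ whenever $S_t\neq\emptyset$.
\item[Property 4] (For $S_t\subseteq\N^d$.) There is an $m\ge1$ such that, on each residue class modulo $m$ and for large $t$,
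\begin{equation}\label{eq:form}
\sum_{\x\in S_t}\z^{\x}=\frac{\alpha_1\z^{\vq_1(t)}+\dots+\alpha_r\z^{\vq_r(t)}}{(1-\z^{\vb_1(t)})\cdots(1-\z^{\vb_n(t)})}.
\end{equation}
Here $r$, $n$, the $\alpha_j\in\Q$, and the $\vq_j,\vb_j\in\Q[t]^d$ depend only on the class. The vectors $\vq_j(t),\vb_j(t)$ are integral on the class, and the first nonzero coordinate of each $\vb_j(t)$ exists and is positive for large $t$.
\end{description}

The series in \eqref{eq:form} converges when all $\abs{z_i}<1$, and the equation says that its sum is the rational function on the right.

\begin{thm}[Bogart, Goodrick, and Woods \cite{BGW}]\label{main}
Every parametric Presburger family in $\Z^d$ has Properties 1, 2, and 3. Every parametric Presburger family in $\N^d$ also has Property 4.
\end{thm}

The proof in \cite{BGW} reduces the family to parametric polyhedra. It passes through Goodrick's theorem on bounded quantifiers \cite{Goodrick}, the removal of divisibility predicates, base-$t$ expansion, classical quantifier elimination \cite{Cooper}, and Hermite normal forms with EQP entries \cite{CW}. It then invokes the main theorems of \cite{CLS} and \cite{Shen18}, and the quantifier-free case of Property 4 from \cite{Woods14}. Bogart and Woods \cite{BW} illustrate these tools with many examples.

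Mansutti and Starchak \cite{MS} later obtained true quantifier elimination, with complexity bounds, in a language with integer division by polynomials in $t$. Kaszycki, Mansutti, and Starchak \cite{KMS} use automata on base-$t$ digits to prove an analogue of Property 1 in parametric B\"uchi arithmetic, where multiplication by $t$ is not definable. We know of no other proof of all of Theorem \ref{main}.

The proof below uses none of these results. It needs only linear algebra and the solution of linear recurrences with constant coefficients. It does not aim at an elimination procedure or at complexity bounds.

Section \ref{sec:outline} outlines the argument and names the sources of its ideas. Section \ref{sec:logic} establishes an invariant of parametric Presburger families. Properties 1, 2, and 3 are proved in Section \ref{sec:reduction}, and Property 4 in Section \ref{sec:gf}.

\section{Outline of Proof}\label{sec:outline}

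We call a formula \emph{ordinary} if all its coefficients are integers, and use the same word for the set it defines. For $S\subseteq\Z^d$ we write $\sigma(S;\z)=\sum_{\x\in S}\z^\x$. This is a formal sum, which can be multiplied by Laurent polynomials.

\medskip
\noindent\textbf{Step 1:} Membership of $\x$ in $S_t$ depends only on the residue of $\x$ modulo a polynomial $M(t)$ and on finitely many linear forms in $\x$. Once a form leaves the interval $[-M,M]$, only its sign matters. The proof also shows that quantifiers have witnesses of polynomial size.

\begin{example}
The formula $\exists y\,[x_1\le ty\le x_2]$ is true if $x_2-x_1>t$ and false if $x_2-x_1<-t$. In between, it depends only on $x_2-x_1$ and on $x_1\bmod t$.
\end{example}

This step is a back-and-forth argument in the style of Ferrante and Rackoff \cite{FR}, and can be read as a semantic version of Cooper's method \cite{Cooper}. Polynomial bounds on parametric quantifiers are due to Weispfenning \cite{Weispfenning}, Lasaruk and Sturm \cite{LS}, and Goodrick \cite{Goodrick}. Muchnik \cite{Muchnik} uses a related notion of local periodicity.

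\medskip
\noindent\textbf{Step 2:} If the free variables lie in $[-t,t]$, then any formula is equivalent to an ordinary one in which $t$ is just another variable.

\begin{example}
For $0\le u_1,u_2,u_3<t$, the inequality $(t+1)u_1\le tu_2+u_3$ is equivalent to $u_1<u_2\vee(u_1=u_2\wedge u_1\le u_3)$.
\end{example}

The carrying argument behind this step is that of Chen, Li, and Sam \cite{CLS}, as adapted to inequalities and quantifiers in \cite{BGW}. Our version is easier because it has no unbounded variables.

\medskip
\noindent\textbf{Step 3:} A suitable product of factors $1-\z^{\vb(t)}$, with pairwise nonparallel exponents, cancels all but finitely many terms of $\sigma(S_t;\z)$.

\begin{example}
If $S_t=\{\x\in\N^2: x_2\le tx_1\}$ and $t\ge2$, then
\[(1-z_1)(1-z_1z_2^t)\,\sigma(S_t;\z)=1+z_1(z_2+\dots+z_2^{t-1}).\]
\end{example}

Such products of difference operators are familiar from the theory of vector partition functions \cite{DM,DPV}. That ordinary sets have rational generating functions is also known; see \cite{Woods15}.

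\medskip
\noindent\textbf{Step 4:} If $S_t$ is finite, we write its points in base $t$. By Steps 1 and 2, the digit vectors are the fibers of a single ordinary set. Applying Step 3 to that set gives a recurrence, with distinct roots, for the generating functions of the fibers. Properties 1, 2, and 3 follow.

\begin{example}\label{ex:diag}
Let $S_t$ be the set of multiples of $t+1$ in $[0,t^2)$. The number $u_0+tu_1$, with $0\le u_0,u_1<t$, lies in $S_t$ exactly when $u_0=u_1$. The digit vectors have generating function $G_t=\sum_{u=0}^{t-1}(w_0w_1)^u$, and
\[G_{t+2}-(1+w_0w_1)G_{t+1}+w_0w_1G_t=0.\]
\end{example}

For dilated polytopes, recurrences of this kind were used by Sam \cite{Sam} and Jochemko \cite{Jochemko} to reprove the theorems of Ehrhart and Brion.

\medskip
\noindent\textbf{Step 5:} Solving the recurrence gives \eqref{eq:form} for finite families. In Example \ref{ex:diag}, substituting $w_0=z$ and $w_1=z^t$ in the solution gives $(1-z^{t^2+t})/(1-z^{t+1})$. For a general family, the terms that survive Step 3 with a given coefficient form a \emph{finite} parametric Presburger family, so the finite case is all we need.

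\subsection{Summary of the outline}

For Property 4 the reductions are
\[\text{any family}\ \xrightarrow{\text{differences}}\ \text{finite families}\ \xrightarrow{\text{digits}}\ \text{ordinary sets}\ \xrightarrow{\text{differences}}\ \text{recurrences}.\]
For Properties 1, 2, and 3, the first arrow is replaced by a direct definition of the finite families to be counted. The main departure from \cite{BGW} is that we reach finite families \emph{before} passing to digits. Multiplication by $t$ then disappears from the whole formula, and no parametric polyhedra are left to analyze.

\section{Parametric Presburger families and small witnesses}\label{sec:logic}

\subsection{Conventions}

We may assume that formulas use only $\neg$, $\wedge$, and $\exists$. Formulas without free variables are allowed, but in Theorem \ref{main} we take $d\ge1$. We write $\norm{\x}=\max_i\abs{x_i}$.

Polynomials are evaluated at the value of $t$ under discussion, and we often drop $t$ from the notation. The phrase ``for large $t$'' refers to a threshold that may depend on the formula but never on the point $\x$. In particular, any finitely many nonzero polynomials in $\Z[t]$ are nonzero integers for large $t$.

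\subsection{Step 1}

\begin{definition}
Let $A\subseteq\Z[t]^d$ be finite and let $M\in\Z[t]$ be eventually positive. For a given large $t$, two points $\x,\x'\in\Z^d$ are \emph{$(A,M)$-equivalent} if
\begin{enumerate}
\item $\x\equiv\x'\pmod M$ in every coordinate, and
\item for each $\va\in A$, the integers $\va\cdot\x$ and $\va\cdot\x'$ are equal, or both greater than $M$, or both less than $-M$.
\end{enumerate}
The pair $(A,M)$ \emph{controls} a family $S_t\subseteq\Z^d$ if, for large $t$, the set $S_t$ is a union of equivalence classes.
\end{definition}

Enlarging $A$, or multiplying $M$ by an eventually positive element of $\Z[t]$, only refines the equivalence. We therefore always assume that the set $A$ in a controlling pair contains the standard basis vectors.

\begin{lem}\label{lem:wall}
Let $(A,M)$ control $S_t\subseteq\Z^d\times\Z$, and let $t$ be large. Suppose that $(\x,y)\in S_t$, with $\abs y$ as small as possible for this $\x$. Then some $(\va,c)\in A$ with $c\ne0$ satisfies
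\[\abs{\va\cdot\x+cy}\le 2M\abs c.\]
\end{lem}

\begin{proof}
Suppose not. Since $(\mathbf 0,1)\in A$, we have $\abs y>2M$. Move $y$ by $M$ toward $0$. The forms $\va\cdot\x+cy$ with $c=0$ do not change. Each of the others changes by $M\abs c$, so it keeps its sign and still has absolute value greater than $M\abs c\ge M$. The new point is thus equivalent to the old one and lies in $S_t$. This contradicts the choice of $y$.
\end{proof}

\begin{prop}\label{prop:control}
Every parametric Presburger family is controlled by some pair.
\end{prop}

\begin{proof}
We induct on the formula. The inequality $\va\cdot\x\le b$ is controlled by any pair with $\va\in A$ and $M=b^2+1$. Negation needs no change of pair. A conjunction is controlled by $(A_1\cup A_2,M_1M_2)$ if its two parts are controlled by $(A_1,M_1)$ and $(A_2,M_2)$.

For the quantifier, let $(A,M)$ control $S_t\subseteq\Z^d\times\Z$. Let $C\in\Z[t]$ be the product of the nonzero last coordinates of the vectors in $A$, with its sign chosen to make it eventually positive. For large $t$, every last coordinate $c$ satisfies $\abs c\le C$. We claim that the projection of $S_t$ to $\Z^d$ is controlled by
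\[A'=\{c\va'-c'\va:\ (\va,c),(\va',c')\in A\},\qquad M'=3MC^2.\]

Let $\x$ lie in the projection, and let $\x'$ be $(A',M')$-equivalent to $\x$. Choose $y$ and $(\va,c)$ as in Lemma \ref{lem:wall}, and put
\[e=\va\cdot\x+cy,\qquad y'=y+\frac{\va\cdot(\x-\x')}{c}.\]
Then $\va\cdot\x'+cy'=e$ as well. Since $cM$ divides $M'$, the number $y'$ is an integer and $(\x',y')\equiv(\x,y)\pmod M$.

Now take any $(\va',c')\in A$, and let $\vb=c\va'-c'\va\in A'$. We have
\[c\,(\va'\cdot\x+c'y)=\vb\cdot\x+c'e,\qquad c\,(\va'\cdot\x'+c'y')=\vb\cdot\x'+c'e,\]
with $\abs{c'e}\le 2MC^2$. If $\vb\cdot\x=\vb\cdot\x'$, the right sides are equal. Otherwise $\vb\cdot\x$ and $\vb\cdot\x'$ have the same sign and absolute values greater than $3MC^2$. The right sides then have the same sign and absolute values greater than $MC^2\ge M\abs c$. Dividing by $c$, we see that $(\x',y')$ is $(A,M)$-equivalent to $(\x,y)$. So $(\x',y')\in S_t$, and $\x'$ lies in the projection.
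\end{proof}

\begin{cor}\label{cor:witness}
For each formula $\psi(\x,y)$ there is a $k\ge1$ with the following property. If $t$ is large, $\norm\x\le t$, and $\psi(\x,y)$ holds for some $y$, then it holds for some $y$ with $\abs y<t^k$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:control} and Lemma \ref{lem:wall}, a smallest witness satisfies $\abs y\le\abs{\va\cdot\x}+2M$ for one of finitely many polynomial vectors $\va$. For $\norm\x\le t$, this is bounded by a fixed polynomial in $t$.
\end{proof}

\section{A reduction to linear recurrences}\label{sec:reduction}

\subsection{Step 2}

\begin{prop}\label{prop:digits}
For each formula $\varphi(\vu)$ there is an ordinary formula $\varphi^*(t,\vu)$, having $t$ as a variable, such that $\varphi(\vu)$ and $\varphi^*(t,\vu)$ are equivalent whenever $t$ is large and $\norm\vu\le t$.
\end{prop}

\begin{proof}
We induct on the number of connectives and quantifiers, allowing any number of free variables. An atomic formula can be written as
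\[\ell_0+\ell_1t+\dots+\ell_rt^r\le0,\]
where the $\ell_j$ are affine functions of $\vu$ with integer coefficients. If $r=0$ it is ordinary. Otherwise choose an integer $K$ such that $\abs{\ell_0}\le Kt$ whenever $t\ge1$ and $\norm\vu\le t$. Divide the inequality by $t$ and distinguish the possible values $h$ of $\lceil\ell_0/t\rceil$. This gives the equivalent formula
\[\bigvee_{h=-K}^{K}\Big[(h-1)t<\ell_0\le ht\ \wedge\ (h+\ell_1)+\ell_2t+\dots+\ell_rt^{r-1}\le0\Big].\]
The conditions on $\ell_0$ are ordinary in $(t,\vu)$, so induction on $r$ settles the atomic case.

Negation and conjunction are immediate. Let $\varphi(\vu)$ be $\exists y\,\psi(\vu,y)$, take $k$ from Corollary \ref{cor:witness}, and put
\[\chi(\vu,\vv)=\psi(\vu,\ v_0+tv_1+\dots+t^{k-1}v_{k-1}).\]
The formula $\chi$ has as many connectives and quantifiers as $\psi$, so $\chi^*$ exists. Every integer $y$ with $\abs y<t^k$ equals $\sum_j t^jv_j$ for some $\vv$ with $\norm\vv\le t$: use the base-$t$ digits of $\abs y$, with the sign of $y$. Hence we may take $\varphi^*$ to be $\exists\vv\,[\norm\vv\le t\wedge\chi^*(t,\vu,\vv)]$.
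\end{proof}

\subsection{Step 3}

\begin{prop}\label{prop:diff}
Let $S_t\subseteq\Z^d$ be a parametric Presburger family. There are nonzero vectors $\vb_1,\dots,\vb_n\in\Z[t]^d$, no two parallel over $\Q(t)$, such that
\begin{equation}\label{eq:product}
\sigma(S_t;\z)\prod_{j=1}^n\big(1-\z^{\vb_j(t)}\big)
\end{equation}
has only finitely many nonzero terms for each large $t$.
\end{prop}

\begin{proof}
Let $(A,M)$ control $S_t$. List the distinct hyperplanes $H_1,\dots,H_n$ of $\Q(t)^d$ that are spanned by subsets of $A$. Since $A$ contains a basis, every subset of $A$ that does not span $\Q(t)^d$ lies in some $H_j$. Choose a nonzero $\vb_j\in M\cdot\Z[t]^d$ orthogonal to $H_j$. No two of these vectors are parallel.

Write $\vb_J=\sum_{j\in J}\vb_j$, and let $[\,\cdot\,]$ denote the truth value, $0$ or $1$, of a statement. The coefficient of $\z^\x$ in \eqref{eq:product} is
\begin{equation}\label{eq:coefficient}
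\nu_t(\x)=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{\abs J}\,[\,\x-\vb_J\in S_t\,].
\end{equation}
Fix a large $t$, so that in particular each basis of $\Q(t)^d$ contained in $A$ evaluates to a basis of $\Q^d$. Put
\[R=M+\max_{\va\in A}\sum_{j=1}^n\abs{\va\cdot\vb_j},\qquad I(\x)=\{\va\in A:\ \abs{\va\cdot\x}\le R\}.\]
The set $I(\x)$ contains a basis for only finitely many $\x\in\Z^d$, since $\x$ is determined by its inner products with a basis.

For any other $\x$, choose $j$ with $I(\x)\subseteq H_j$. For each $J$ not containing $j$, compare the points $\x-\vb_J$ and $\x-\vb_J-\vb_j$. They are congruent modulo $M$. Each $\va\in I(\x)$ has the same inner product with both. For each $\va\in A\setminus I(\x)$, both inner products are within $R-M$ of $\va\cdot\x$, so both are greater than $M$ or both are less than $-M$. The two points are therefore equivalent. The terms of \eqref{eq:coefficient} cancel in pairs, and $\nu_t(\x)=0$.
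\end{proof}

An ordinary set is a constant family. Applying the proposition to it and fixing one large value of the parameter gives the same conclusion with \emph{integer} vectors $\vb_j$, still nonzero and pairwise nonparallel.

\subsection{Step 4}

For $\vu=(\vu_0,\dots,\vu_k)\in(\Z^d)^{k+1}$, define
\[\pi_t(\vu)=\vu_0+t\vu_1+\dots+t^k\vu_k\in\Z^d.\]
Let $\one=(1,\dots,1)\in\Z^d$.

\begin{prop}\label{prop:recurrence}
Let $S_t\subseteq\Z^d$ be a parametric Presburger family that is finite for large $t$. There are integers $k,m\ge1$, finite sets $T_t\subseteq(\Z^d)^{k+1}$, and distinct vectors $\vp_1,\dots,\vp_n\in(\Z^d)^{k+1}$ such that, for large $t$:
\begin{enumerate}
\item[(a)] the map $\vu\mapsto\pi_t(\vu)-t^k\one$ is a bijection from $T_t$ to $S_t$;
\item[(b)] the Laurent polynomials $G_t=\sigma(T_t;\w)$ satisfy
\[(E-\w^{\vp_1})\cdots(E-\w^{\vp_n})\,G_t=0,\]
where $E$ is the shift operator $EG_t=G_{t+m}$.
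\end{enumerate}
\end{prop}

\begin{proof}
Apply Corollary \ref{cor:witness} to the formula $\forall\x\,[\x\in S_t\rightarrow\norm\x\le y]$, whose only free variable is $y$. It gives a $k$ such that $S_t\subseteq(-t^k,t^k)^d$ for large $t$, and hence $S_t+t^k\one\subseteq[0,t^{k+1})^d$. Choose a large $t_0$. Let $T_t$ be empty for $t<t_0$, and otherwise put
\[T_t=\big\{\vu\in\{0,\dots,t-1\}^{d(k+1)}:\ \pi_t(\vu)-t^k\one\in S_t\big\}.\]
Then (a) is the existence and uniqueness of base-$t$ expansions. By Proposition \ref{prop:digits}, the set $T=\{(t,\vu):\vu\in T_t\}$ is ordinary.

We have $\sigma(T;s,\w)=\sum_tG_ts^t$. By Proposition \ref{prop:diff}, there are nonzero, pairwise nonparallel integer vectors $(\tau_j,\vp_j)$ such that only finitely many powers of $s$ occur in
\begin{equation}\label{eq:series}
\prod_j\big(1-s^{\tau_j}\w^{\vp_j}\big)\cdot\sum_tG_ts^t.
\end{equation}
Two operations preserve this conclusion.
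\begin{itemize}
\item We may delete a factor with $\tau_j=0$. Indeed, the coefficient of each power of $s$ lies in the integral domain $\Z[\w^{\pm1}]$, and $1-\w^{\vp_j}\ne0$.
\item We may replace $(\tau_j,\vp_j)$ by a nonzero integer multiple, because $1-X$ divides $1-X^h$ in $\Z[X^{\pm1}]$ for every integer $h$.
\end{itemize}
So we may assume that all the $\tau_j$ equal one positive integer $m$. The vectors $(m,\vp_1),\dots,(m,\vp_n)$ are pairwise nonparallel, so the $\vp_j$ are distinct. The expression in (b) is now the coefficient of $s^{t+mn}$ in \eqref{eq:series}, which is zero for large $t$.
\end{proof}

\begin{cor}\label{cor:count}
If every member of a parametric Presburger family $S_t$ is finite, then $\abs{S_t}$ is an EQP.
\end{cor}

\begin{proof}
Setting all the variables $\w$ equal to $1$ in Proposition \ref{prop:recurrence} gives $(E-1)^n\abs{S_t}=0$ for large $t$. A sequence whose $n$-th differences vanish is a polynomial, so $\abs{S_t}$ is eventually polynomial on each residue class modulo $m$.
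\end{proof}

\begin{proof}[Proof of Properties 1, 2, and 3]
Let $\theta$ be a formula without free variables. The size of $\{y\in\Z: y=0\wedge\theta\}$ is an EQP with values in $\{0,1\}$, so it is eventually periodic. Thus the set of $t$ for which $\theta$ holds is eventually periodic. Taking $\theta$ to be $\exists\x\,[\x\in S_t]$ proves Property 1.

Next take $\theta$ to be $\exists y\,\forall\x\,[\x\in S_t\rightarrow\norm\x\le y]$, which says that $S_t$ is finite. Then $g(t)=\abs{\{\x:\x\in S_t\wedge\theta\}}$ is an EQP by Corollary \ref{cor:count}. This proves Property 2.

Finally, order $\Z^d$ by $\norm\x$, breaking ties lexicographically. This is a well-ordering defined by an ordinary formula. Let $\x(t)$ be the least element of $S_t$, or $\mathbf 0$ if $S_t$ is empty. The condition $\x=\x(t)$ is expressed by a parametric Presburger formula, so both sets in
\[x_i(t)=\abs{\{y\in\Z:\ 0\le y<x_i(t)\}}-\abs{\{y\in\Z:\ x_i(t)\le y<0\}}\]
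form finite parametric Presburger families. By Corollary \ref{cor:count}, $x_i(t)$ is an EQP. This proves Property 3.
\end{proof}

\section{Generating Functions}\label{sec:gf}

It remains to carry out Step 5. Call a sequence of rational functions $f_t(\z)$, defined for large $t$, \emph{short} if it is given on the residue classes of some modulus by expressions like the right side of \eqref{eq:form}, with the conditions listed in Property 4.

It is enough to check that the polynomial vectors $\vb_j$ are nonzero. Indeed, the first nonzero coordinate of such a vector eventually has a constant sign, and a negative sign is corrected by
\[\frac1{1-\z^{\vb}}=\frac{-\z^{-\vb}}{1-\z^{-\vb}}.\]
So short sequences are closed under division by $1-\z^{\vb(t)}$ for nonzero $\vb\in\Z[t]^d$. By passing to a common modulus and a common denominator, they are also closed under $\Z$-linear combinations.

\begin{prop}\label{prop:finitegf}
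If a parametric Presburger family $S_t\subseteq\Z^d$ is finite for large $t$, then $\sigma(S_t;\z)$ is short.
\end{prop}

\begin{proof}
Use the notation of Proposition \ref{prop:recurrence}, and fix a large representative $i$ of a residue class modulo $m$. The recurrence in (b) has the distinct characteristic roots $\w^{\vp_j}$. Hence there are $c_1,\dots,c_n\in\Q(\w)$ with
\[G_{i+mh}=\sum_{j=1}^nc_j\w^{h\vp_j}\qquad\text{for all }h\in\N.\]
Applying $\prod_{l\ne j}(E-\w^{\vp_l})$ and setting $h=0$ shows that $c_j\prod_{l\ne j}(\w^{\vp_j}-\w^{\vp_l})$ lies in $\Z[\w^{\pm1}]$. Thus, for $t=i+mh$,
\[G_t=\sum_{j=1}^n\frac{N_j(\w)\,\w^{\frac{t-i}{m}\vp_j}}{\prod_{l\ne j}(1-\w^{\vp_l-\vp_j})},\]
where the Laurent polynomials $N_j\in\Z[\w^{\pm1}]$ do not depend on $t$.

Now apply the ring homomorphism $\w^{\vu}\mapsto\z^{\pi_t(\vu)}$. The coefficients of the polynomial vector $\pi_t(\vp_l-\vp_j)$ are the entries of $\vp_l-\vp_j$, which are not all zero. So for large $t$ no denominator is sent to zero. By (a), $G_t$ is sent to $\z^{t^k\one}\sigma(S_t;\z)$. Every exponent on the right becomes a fixed polynomial vector in $t$, integral on the residue class. Dividing by $\z^{t^k\one}$ shows that $\sigma(S_t;\z)$ is short.
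\end{proof}

\begin{proof}[Proof of Property 4]
Let $S_t\subseteq\N^d$ be a parametric Presburger family. Take $\vb_1,\dots,\vb_n$ from Proposition \ref{prop:diff}, and let $\nu_t$ be as in \eqref{eq:coefficient}, so that $\abs{\nu_t(\x)}\le2^n$. For each integer $c\ne0$, put
\[L_{c,t}=\{\x\in\Z^d:\ \nu_t(\x)=c\}.\]
By \eqref{eq:coefficient}, this is a fixed Boolean combination of the translates $S_t+\vb_J(t)$, so it is a parametric Presburger family. By Proposition \ref{prop:diff}, it is finite for large $t$. Hence
\[\sigma(S_t;\z)\prod_{j=1}^n\big(1-\z^{\vb_j(t)}\big)=\sum_{0<\abs c\le2^n}c\,\sigma(L_{c,t};\z),\]
and the right side is short by Proposition \ref{prop:finitegf}.

Since $S_t\subseteq\N^d$, the series $\sigma(S_t;\z)$ converges absolutely when all $\abs{z_i}<1$. The last equation is therefore an identity of functions on the region $0<\abs{z_i}<1$. Dividing by the product gives \eqref{eq:form}, and completes the proof of Theorem \ref{main}.
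\end{proof}

\begin{thebibliography}{99}

\bibitem{BGW} T. Bogart, J. Goodrick, and K. Woods, \emph{Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior}, Discrete Analysis 2017:4, 34 pp.

\bibitem{BW} T. Bogart and K. Woods, \emph{A plethora of polynomials: a toolbox for counting problems}, Amer. Math. Monthly 129 (2022); arXiv:2012.12976.

\bibitem{CW} D. Calegari and A. Walker, \emph{Integer hulls of linear polyhedra and scl in families}, Trans. Amer. Math. Soc. 365 (2013), 5085--5102.

\bibitem{CLS} S. Chen, N. Li, and S. V. Sam, \emph{Generalized Ehrhart polynomials}, Trans. Amer. Math. Soc. 364 (2012), 551--569.

\bibitem{Cooper} D. C. Cooper, \emph{Theorem proving in arithmetic without multiplication}, Machine Intelligence 7 (1972), 91--99.

\bibitem{DM} W. Dahmen and C. A. Micchelli, \emph{The number of solutions to linear Diophantine equations and multivariate splines}, Trans. Amer. Math. Soc. 308 (1988), 509--532.

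\bibitem{DPV} C. De Concini, C. Procesi, and M. Vergne, \emph{Vector partition functions and generalized Dahmen and Micchelli spaces}, Transform. Groups 15 (2010), 751--773.

\bibitem{Ehrhart} E. Ehrhart, \emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions}, C. R. Acad. Sci. Paris 254 (1962), 616--618.

\bibitem{FR} J. Ferrante and C. W. Rackoff, \emph{The Computational Complexity of Logical Theories}, Lecture Notes in Math. 718, Springer, 1979.

\bibitem{Goodrick} J. Goodrick, \emph{Bounding quantification in parametric expansions of Presburger arithmetic}, Arch. Math. Logic 57 (2018), 577--591.

\bibitem{Jochemko} K. Jochemko, \emph{Linear recursions for integer point transforms}, arXiv:1902.00973.

\bibitem{KMS} J. Kaszycki, A. Mansutti, and M. Starchak, \emph{Parametric recognizability over the integers}, arXiv:2611.41371.

\bibitem{LS} A. Lasaruk and T. Sturm, \emph{Weak quantifier elimination for the full linear theory of the integers}, Appl. Algebra Engrg. Comm. Comput. 18 (2007), 545--574.

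\bibitem{MS} A. Mansutti and M. R. Starchak, \emph{One-parametric Presburger arithmetic has quantifier elimination}, MFCS 2025, LIPIcs 345; arXiv:2506.23730.

\bibitem{Muchnik} An. A. Muchnik, \emph{The definable criterion for definability in Presburger arithmetic and its applications}, Theoret. Comput. Sci. 290 (2003), 1433--1444.

\bibitem{RW} B. H. Roune and K. Woods, \emph{The parametric Frobenius problem}, Electron. J. Combin. 22(2) (2015), P2.36.

\bibitem{Sam} S. V. Sam, \emph{A bijective proof for a theorem of Ehrhart}, Amer. Math. Monthly 116 (2009), 688--701.

\bibitem{Shen15} B. Shen, \emph{The parametric Frobenius problem and parametric exclusion}, preprint, 2015.

\bibitem{Shen18} B. Shen, \emph{Parametrizing an integer linear program by an integer}, SIAM J. Discrete Math. 32 (2018), 173--191.

\bibitem{Weispfenning} V. Weispfenning, \emph{Complexity and uniformity of elimination in Presburger arithmetic}, Proc. ISSAC 1997, 48--53.

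\bibitem{Woods14} K. Woods, \emph{The unreasonable ubiquitousness of quasi-polynomials}, Electron. J. Combin. 21(1) (2014), P1.44.

\bibitem{Woods15} K. Woods, \emph{Presburger arithmetic, rational generating functions, and quasi-polynomials}, J. Symbolic Logic 80 (2015), 433--449.

\end{thebibliography}

\end{document}
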